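\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Sharp and adaptive shape-constrained bounds on a population mean under unknown selection probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If selection probabilities are unknown but have a bounded ratio, a population mean is only partially identified. \citet{MWZ} tightened the bounds using shape constraints, proved their intervals asymptotically valid, and left open how to obtain sharp bounds under log-concavity. We first show that their scheme can be made asymptotically sharp for every closed shape class. For log-concave populations we then construct a confidence interval that is valid in finite samples, asymptotically sharp without further assumptions, and computable in polynomial time. It also adapts to the distribution of the observations. If their log-density has $k$ concave or convex pieces, the interval matches a lower bound for all valid procedures up to a factor of order $k\log n$ in the sample size, and this factor cannot be reduced in general. The sharp bounds can be approached at rate $n^{-2/5}$, up to a logarithm, for Gaussian observations, but only at rate $1/\log n$ for exponential ones.
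\end{abstract}

\section{Introduction}

When units enter a sample with unknown probabilities that depend on the outcome, no amount of data reveals the population mean. One can still report the range of means that agree with the data and with what is known about the population. Such a report should contain the truth with a stated probability, and it should be no wider than necessary.

To fix notation, let $F$ be the population distribution of an outcome $Y$, with finite mean $\mu(F)$. Units are retained with unknown probabilities $\pi$ satisfying $\pi_{\max}/\pi_{\min}\le\gamma$, for a known $\gamma\ge 1$. We observe independent draws $Y_1,\dots,Y_n$ from the distribution $S$ of retained outcomes. Viewing distributions as measures, $S$ can arise from $F$ exactly when
\begin{equation}\label{eq:compat}
S\le\lambda F\le\gamma S\quad\text{for some }\lambda\in[1,\gamma],
\end{equation}
and we then call $F$ and $S$ \emph{compatible}. Given a class $\cF$ of distributions, the \emph{sharp interval} $\ii_\cF(S)$ is the smallest closed interval containing the means of all members of $\cF$ compatible with $S$.

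\citet{AL} bounded $\mu(F)$ by optimizing over reweightings $\hat F_w(y)=\sum_i w_i1\{Y_i\le y\}$ of the sample. \citet{MWZ} added a plausibility set $\mathcal C_{\gamma,n}$ encoding the shape of $F$, and proposed
\begin{equation}\label{eq:mwz}
\sup\Big\{\sum_i w_iY_i:\ w_i>0,\ \sum_i w_i=1,\ \frac{\max_i w_i}{\min_i w_i}\le\gamma,\ \hat F_w\in\mathcal C_{\gamma,n}\Big\}
\end{equation}
and the corresponding infimum as endpoints. Their main theorem says that the distance from $\mu(F)$ to this interval tends to zero in probability, provided $\mathcal C_{\gamma,n}$ contains the correctly weighted sample with probability tending to one.

That guarantee gives no coverage probability and does not say how close the interval comes to the sharp one. In the arXiv version, to which we refer throughout, sharpness is asserted without proof for parametric and symmetric classes. For log-concave densities the authors note that their bounds are not sharp, and that they see no simple way to compute sharp ones.

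This paper addresses these gaps. Theorem~\ref{thm:general} finds the exact limit of \eqref{eq:mwz} for an arbitrary shape class. Our main result, Theorem~\ref{thm:main}, gives a finite-sample confidence interval under log-concavity, with a bound on its endpoints that holds for every $S$ in the model. Theorem~\ref{thm:lower} shows that no valid procedure can improve the order of this bound, and Proposition~\ref{prop:alg} gives a polynomial-time algorithm.

Several later papers study the same selection model. \citet{Tudball} give asymptotic confidence intervals using auxiliary population information, and \citet{Buecker} obtains sharp bounds when the response rate is identified. \citet{Ma24,Ma26} find minimax rates and adaptive confidence intervals in a closely related missing-data model, for Gaussian populations and under tail or symmetry conditions. \citet{Lam} solve shape-constrained problems over convex classes, which the log-concave class is not. To our knowledge, sharp bounds under log-concavity and their rates have not been obtained before.

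We borrow several ideas. Our benchmark is a local form of the Hellinger modulus of \citet{DL}, used for confidence intervals as in \citet{CLX}; see also \citet{Don88} on one-sided inference. \citet{CV} showed that tests on intervals can attain such a modulus, up to logarithms, in location estimation; see also \citet{WG}. \citet{Walther} combine log-concavity with a confidence set built from order statistics. Penalized dyadic partitions and their pruning recursion are standard \citep{Don97}, as is the sparse-mixture argument in our lower bound \citep{Ingster}.

\section{Sharp identification bounds via shape constraints}

We begin with an arbitrary class $\cF$. Write $\bar\cF$ for its closure among distribution functions in the supremum norm.

\begin{theorem}\label{thm:general}
Suppose that $F\in\cF$, and let $\mathcal C_{\gamma,n}$ consist of the distribution functions whose supremum distance to $\cF$ is at most $\gamma\sqrt{\log n/n}$. Then \eqref{eq:mwz} and the corresponding infimum converge almost surely to the endpoints of $\ii_{\bar\cF}(S)$.
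\end{theorem}

The Gaussian, symmetric and log-concave classes are closed, so the limit is sharp for each of them. The theorem is a compactness statement, however, and gives no coverage probability, rate or algorithm. We now supply these under log-concavity.

\subsection{Identification bounds with log-concavity}

From here on $F$ has a log-concave density, and $\ii(S)=[\mu^-(S),\mu^+(S)]$ is the sharp interval for this class. Lower-case letters denote densities. Let $\cL$ be the set of finite nonzero measures with log-concave densities, and let $\mu(G)$ or $\mu(g)$ be the mean of $G$ after normalization. By \eqref{eq:compat},
\[
\mu^+(S)=\sup\{\mu(G):G\in\cL,\ s\le g\le\gamma s\}.
\]
The density $s$ need not be log-concave. When it is, this problem reduces to a one-dimensional search. We take log-concave densities to be upper semicontinuous.

\begin{proposition}\label{prop:explicit}
Suppose that $s$ is log-concave. For an affine function $L\ge\log s$ that touches $\log s$ at a point $t$, let
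\[
g_L(y)=s(y)\ \text{ for } y\le t,\qquad g_L(y)=\min\{e^{L(y)},\gamma s(y)\}\ \text{ for } y>t.
\]
Then $\mu^+(S)=\sup_L\mu(g_L)$. The bound $\mu^-(S)$ is obtained by reflection.
\end{proposition}

Without shape constraints, the extremal density jumps from $s$ to $\gamma s$. Log-concavity replaces the jump by an exponential bridge.

\subsection{Confidence intervals}

Return to a general $s$. Put $Y_{(0)}=-\infty$, $Y_{(n+1)}=\infty$ and $D=\lfloor\log_2(n+1)\rfloor$. For $0\le j\le D$, cut the line at the order statistics of ranks $\lfloor i(n+1)/2^j\rfloor$, $0<i<2^j$, and call the resulting intervals the \emph{blocks} of level $j$. A block $B=(Y_{(a)},Y_{(b)}]$ of level $j$ has nominal mass
\[
p(B)=(b-a)/(n+1)\in[2^{-j-1},2^{-j+1}].
\]
The blocks form a binary tree. A \emph{tree partition} $\cP$ is obtained from $\{\RR\}$ by repeatedly splitting a block into its two children.

Let $d(p,q)$ be the distance from $\sqrt p$ to the interval $[\sqrt{q/\gamma},\sqrt q]$. It vanishes exactly when $p\le q\le\gamma p$. Define
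\[
T(G)=\max_{\cP}\sum_{B\in\cP}\big\{(n+1)\,d(p(B),G(B))^2-26\big\},
\]
and let $\hat\ii_\alpha$ be the smallest closed interval containing
\[
\{\mu(G):G\in\cL,\ T(G)\le 8\log(1/\alpha)\}.
\]

We compare $\hat\ii_\alpha$ with the sharp bounds of nearby sampling distributions. Let $H(s,s')=\|\sqrt s-\sqrt{s'}\|_2$, and define
\[
\mu^+(S,\delta)=\sup\{\mu(F'):F'\text{ is log-concave and compatible with some }S'\text{ with }H(s,s')\le\delta\}.
\]
Define $\mu^-(S,\delta)$ as the infimum, and put $\ii(S,\delta)=[\mu^-(S,\delta),\mu^+(S,\delta)]$.

Let $\cD_k$ be the set of functions $\bar s$ that vanish outside a compact interval which can be cut into at most $k$ subintervals, on each of which $\log\bar s$ is bounded and either concave or convex. Jumps between subintervals are allowed. Set
\[
r_n(S)=\inf_{k\ge1}\ \inf_{\bar s\in\cD_k}\Big\{\sqrt{k\log n/n}+H(s,\bar s)\Big\}.
\]

\begin{theorem}\label{thm:main}
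Let $F$ have a log-concave density, let $S$ be any distribution compatible with $F$, and let $n\ge2$ and $n^{-3}\le\alpha<1$.
\begin{enumerate}
\item[(a)] With probability at least $1-\alpha$, $\ \ii(S)\subseteq\hat\ii_\alpha$.
\item[(b)] With probability at least $1-n^{-3}$, $\ \hat\ii_\alpha\subseteq\ii(S,C_\gamma r_n(S))$, where $C_\gamma$ depends only on $\gamma$.
\item[(c)] We have $r_n(S)\to0$, and $\mu^\pm(S,\delta)\to\mu^\pm(S)$ as $\delta\to0$. Hence the endpoints of $\hat\ii_{\alpha_n}$ converge to $\mu^\pm(S)$ in probability if $\alpha_n\to0$, and almost surely if $\sum_n\alpha_n<\infty$.
\end{enumerate}
\end{theorem}

If $\log s$ itself has $k$ concave or convex pieces, possibly unbounded, then truncation gives $r_n(S)\le\sqrt{k\log n/n}$. This holds with $k=1$ for log-concave $s$, and for any log-concave $F$ when the selection probability is a step function with $k$ pieces. The procedure does not use $k$.

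Part (b) does not follow from density estimation, since a log-concave density cannot in general be estimated at a near-parametric Hellinger rate. Instead we modify each $G$ that passes the test so that it becomes compatible with a distribution very close to $S$, without decreasing its mean.

\subsection{Lower bounds}

Call a statistic $U_n$ an \emph{honest upper limit} if $\PP_{S'}\{U_n\ge\mu(F')\}\ge1-\alpha$ for every log-concave $F'$ and every $S'$ compatible with it. Lower limits are treated by reflection.

\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1)$, and let $U_n$ be honest upper limits.
\begin{enumerate}
\item[(a)] For every $S$ in the model and every $\delta\ge0$,
$\ \PP_S\{U_n\ge\mu^+(S,\delta)\}\ge1-\alpha-\sqrt n\,\delta$.
\item[(b)] Let $\gamma>1$ and $0<\nu<1/2$. There is $c=c(\gamma,\nu)>0$ such that, whenever $3\le k_n\le n^{1/2-\nu}$, there are distributions $S_n$ on $[0,1]$, compatible with the uniform distribution and with $s_n\in\cD_{k_n}$, for which
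\[
\liminf_{n\to\infty}\PP_{S_n}\Big\{U_n\ge\mu^+\big(S_n,c\sqrt{k_n\log n/n}\big)+c\Big\}\ge1-\alpha .
\]
\end{enumerate}
\end{theorem}

Part (a) is the usual two-point bound, and applies even to a procedure tuned to $S$. It shows that, for $k$-piece densities, $\hat\ii_\alpha$ does as well with $n$ observations as any honest procedure with a small multiple of $n/(k\log n)$ observations. Part (b) shows that this loss is necessary: the radius $r_n(S)$ in Theorem~\ref{thm:main} cannot be replaced by one of smaller order. It also rules out any rate of convergence to $\mu^+(S)$ that is uniform over the model. It does not say that the logarithm is needed at each individual $S$, and we leave that question open.

\subsection{Computation}

The problem defining $\hat\ii_\alpha$ is not convex, but its tree structure permits dynamic programming. Let $Q$ be the sample interquartile range, taken between the first and third cut points of level 2. We count arithmetic operations and evaluations of elementary functions.

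\begin{proposition}\label{prop:alg}
For $n\ge n_0(\gamma)$ and $\alpha\ge n^{-2}$, one can compute in time polynomial in $n$ an interval $\tilde\ii_\alpha$ with
\[
\hat\ii_\alpha\subseteq\tilde\ii_\alpha\subseteq\hat\ii_{\alpha/2}+[-2Q/n,\,2Q/n].
\]
All conclusions of Theorem~\ref{thm:main} hold for $\tilde\ii_\alpha$.
\end{proposition}

The degree of the polynomial is large and the constants in $T$ are conservative, so we do not offer this as a practical implementation.

\section{Application: Gaussian and exponential samples}

Suppose first that $S$ is standard normal, with density $\varphi$ and distribution function $\Phi$. With $z=\sqrt{2\log\gamma}$, Proposition~\ref{prop:explicit} gives
\begin{equation}\label{eq:gauss}
\mu^+(S)=\max_{t\in\RR}\ \frac{\varphi(t)\int_0^z xe^{-tx}\,dx}{\Phi(t)+\varphi(t)\int_0^z e^{-tx}\,dx+\gamma\{1-\Phi(t+z)\}} .
\end{equation}
For $\gamma=9$ this is about $0.79$, against $0.86$ without shape constraints. \citet{MWZ} analyze test scores with mean 502 and standard deviation 104, and report $(414,589)$ under log-concavity. For a normal $S$ with those moments, the sharp interval is about $(420,584)$ and the unconstrained one about $(412,592)$. This is a population calculation and not a reanalysis of their data.

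The speed at which the sharp bounds can be approached depends strongly on $S$.

\begin{proposition}\label{prop:ex}
Fix $\gamma>1$ and let $\delta\to0$.
\begin{enumerate}
\item[(a)] If $S$ is standard normal, then $\mu^+(S,\delta)-\mu^+(S)\asymp\delta^{4/5}$.
\item[(b)] If $S$ is standard exponential, then $\mu^-(S)=1$ and $1-\mu^-(S,\delta)\sim\log\gamma/\{2\log(1/\delta)\}$.
\end{enumerate}
\end{proposition}

For Gaussian samples, then, our endpoints overshoot the sharp ones by $O\{(\log n/n)^{2/5}\}$, and no honest limit can improve on $n^{-2/5}$. For exponential samples our lower endpoint is at least $1-\{1+o(1)\}\log\gamma/\log n$. By Theorem~\ref{thm:lower}(a) with $\delta=1/(\sqrt n\log n)$, this is optimal including the constant.

\section*{Appendix: Proofs}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\gamma$ and may change from line to line. We use two facts about log-concave distributions. First, one with density $f$, mean $m$ and variance $\sigma^2$ satisfies
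\begin{equation}\label{eq:LV}
\sup f\le1/\sigma,\qquad \PP(|Y-m|>t\sigma)\le e^{1-t}
\end{equation}
\citep[Lemmas 5.5 and 5.17]{LV}. Second, a weak limit of such distributions is a point mass or has a log-concave density \citep[Chapter 2]{DJ}. We also use the elementary inequality
\begin{equation}\label{eq:norm}
\big\|\,x/\|x\|-y/\|y\|\,\big\|\le2\|x-y\|/\|y\| .
\end{equation}

\subsection*{Proof of Theorem \ref{thm:general}}

Let $\mathcal A$ be the set of Lipschitz maps $\Lambda$ of $[0,1]$ onto itself whose slopes lie in $[1/\lambda,\gamma/\lambda]$ for some $\lambda\in[1,\gamma]$. It is compact in the supremum norm. Let $\hat S$ be the empirical distribution function.

The weighted distributions allowed by the ratio bound are exactly the functions $\Lambda\circ\hat S$, $\Lambda\in\mathcal A$: the weights are the increments of $\Lambda$ on the grid $i/n$. The distributions $F'$ compatible with $S$ are exactly the functions $\Lambda\circ S$: take $\Lambda'=(dF'/dS)\circ S^{-1}$. Moreover,
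\[
\|\Lambda\circ\hat S-\Lambda\circ S\|_\infty\le\gamma\|\hat S-S\|_\infty,\qquad
|\mu(\Lambda\circ\hat S)-\mu(\Lambda\circ S)|\le\gamma\int|\hat S-S| .
\]
The last integral tends to zero almost surely because $S$ has a finite mean. Also $\PP(\|\hat S-S\|_\infty>x)\le2e^{-2nx^2}$ \citep{Massart}, so almost surely $\|\hat S-S\|_\infty\le\sqrt{\log n/n}$ for all large $n$.

For such $n$, if $\Lambda\circ S\in\bar\cF$ then $\Lambda\circ\hat S$ is feasible in \eqref{eq:mwz}. So the limit inferior of \eqref{eq:mwz} is at least the upper endpoint of $\ii_{\bar\cF}(S)$. Conversely, let $\Lambda_n\circ\hat S$ be feasible, and let $\Lambda_n\to\Lambda$ along a subsequence. Then $\Lambda_n\circ\hat S\to\Lambda\circ S$ uniformly, so $\Lambda\circ S\in\bar\cF$. The means converge as well, because $\Lambda\mapsto\mu(\Lambda\circ S)$ is continuous by dominated convergence. This bounds the limit superior. The infimum is handled in the same way. \qed

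\subsection*{Proof of Proposition \ref{prop:explicit}}

Write $\ell=\log s$. The function $\log g_L$ is the minimum of $\ell+\log\gamma$ and the concave function that equals $\ell$ up to $t$ and $L$ afterwards. So $g_L$ is log-concave, and $s\le g_L\le\gamma s$.

Now let $g=e^\phi$ be log-concave with $s\le g\le\gamma s$ and mean $m$. Among the lines through $(m,\phi(m))$ that majorize $\ell$, let $L$ have the largest slope $b$. A tangent to $\phi$ at $m$ is such a line, so $\phi\le L$ on $[m,\infty)$.

Suppose that $L$ touches $\ell$ at some $t\le m$. Then $\phi\ge L$ on $[t,m]$ by concavity. Hence $g_L\le g$ to the left of $m$ and $g_L\ge g$ to the right, which gives $\mu(g_L)\ge m$.

Otherwise, maximality of $b$ forces $(L-\ell)(y)/(m-y)\to0$ as $y\to-\infty$. Thus $\ell$, and therefore $\phi$, has limiting slope $b$ at $-\infty$. So $\phi-L$ is nonincreasing, and as before $g_1=\min(e^L,\gamma s)$ has mean at least $m$. As $t\to-\infty$, the tangents $L_t$ to $\ell$ converge to a line $L_0\le L$ of slope $b$, and $\mu(g_{L_t})$ converges to the mean of $g_0=\min(e^{L_0},\gamma s)$. Since $s(y)e^{-by}$ is nonincreasing, so is $g_1/g_0$. Therefore $\mu(g_0)\ge\mu(g_1)\ge m$. \qed

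\subsection*{Proof of Theorem \ref{thm:main}}

All quantities are equivariant under changes of location and scale, so we assume that $F$ has mean 0 and variance 1.

\begin{lemma}\label{lem:scale}
If $G\in\cL$ and $d(S(J),G(J))\le c$ for every interval $J$, then $1/4\le G(\RR)\le4\gamma$, $|\mu(G)|\le C$, the variance $\sigma^2$ of the normalized $G$ lies in $[c,C]$, $g\le C$, and $G(|y|>t)\le Ce^{-ct}$. The hypothesis holds if $s'\le g\le\gamma s'$ for some $s'$ with $H(s,s')\le c$.
\end{lemma}

\begin{proof}
Taking $J=\RR$ bounds the mass. Since $S\ge F/\gamma$, we have $S([-2,2])\ge3/(4\gamma)$, so $G([-2,2])$ is bounded below. Then \eqref{eq:LV} gives $\sigma\le C$ and $|\mu(G)|\le C$. The interval $J$ of radius $2\sigma$ around $\mu(G)$ has $G(J)\ge3/16$, so $S(J)$ is bounded below. Since $s\le\gamma f\le\gamma$, this gives $\sigma\ge c$. The other bounds follow from \eqref{eq:LV}. The last claim holds because $|\sqrt{S(J)}-\sqrt{S'(J)}|\le H(s,s')$.
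\end{proof}

\textbf{Part (a).} Let $\cE_\alpha$ be the event that every tree partition satisfies
\[
(n+1)\sum_{B\in\cP}\big(\sqrt{S(B)}-\sqrt{p(B)}\big)^2\le26|\cP|+8\log(1/\alpha).
\]
Fix the ranks of a tree partition with $N$ cells. As $S$ is continuous, the masses $S(B)$ are distributed as $\Gamma_B/\sum_{B'}\Gamma_{B'}$, where the $\Gamma_B$ are independent gamma variables with shapes $n_B=(n+1)p(B)$. By \eqref{eq:norm}, the left side is then at most $4\sum_BZ_B$, where $Z_B=(\sqrt{\Gamma_B}-\sqrt{n_B})^2$.

The Chernoff exponent of $\Gamma_B$ at $n_Bx$ is $n_B(x-1-\log x)\ge n_B(\sqrt x-1)^2$. Hence $\PP(Z_B>x)\le2e^{-x}$ and $\mathbb E\,e^{Z_B/2}\le3$. By Markov's inequality, the displayed bound fails with probability at most $\alpha3^Ne^{-26N/8}\le\alpha8^{-N}$. There are at most $4^N$ tree partitions with $N$ cells, so $\PP(\cE_\alpha)\ge1-\alpha$.

If $S\le G\le\gamma S$, then $d(p(B),G(B))\le|\sqrt{S(B)}-\sqrt{p(B)}|$. So on $\cE_\alpha$ every such $G$ has $T(G)\le8\log(1/\alpha)$, which proves (a).

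\textbf{Part (b).} Work on $\cE_{n^{-3}}$. Fix $G\in\cL$ with $T(G)\le24\log n$, and fix $\bar s\in\cD_k$, with associated measure $\bar S$. Put
\[
m=\mu(G),\qquad \epsilon=\sqrt{\log n/n},\qquad \eta(J)=\|(\sqrt s-\sqrt{\bar s})1_J\|_2,\qquad \rho=\sqrt k\,\epsilon+\eta(\RR).
\]
We prove that
\begin{equation}\label{eq:goal}
m+\rho\le\mu^+(S,C\rho).
\end{equation}
Choosing $k$ and $\bar s$ with $\rho\le2r_n(S)$ then gives the upper endpoint in (b), and the lower endpoint follows by the mirror-image argument. We may assume that $\rho$ is below a small constant, because $\mu^+(S,\delta)=\infty$ for $\delta\ge\sqrt2$.

Let $\Delta(B)=|\sqrt{S(B)}-\sqrt{p(B)}|+d(p(B),G(B))$. Then $d(S(B),G(B))\le\Delta(B)$, and
\begin{equation}\label{eq:tree}
\sum_{B\in\cP}\Delta(B)^2\le C\epsilon^2\quad\text{whenever }|\cP|\le3D+1.
\end{equation}

\emph{Step 1: intervals.} For every interval $J$,
\begin{equation}\label{eq:int}
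d(S(J),G(J))\le C\epsilon,\qquad\text{and hence}\qquad d(\bar S(J),G(J))\le C\epsilon+\eta(J).
\end{equation}
To see this, split at each level below $D$ the blocks that contain an endpoint of $J$. The resulting partition has at most $2D+1$ cells. By \eqref{eq:tree} and Minkowski's inequality, the first bound holds for the union of the cells inside $J$. At most two other cells meet $J$. They have level $D$, so $p\le2/(n+1)$ for each, and their $S$- and $G$-masses are at most $C\epsilon^2$. This proves \eqref{eq:int}. In particular, Lemma~\ref{lem:scale} applies to $G$.

\emph{Step 2: monotone discrepancies.} Let $J$ be an interval on which $\bar s>0$, and let $q$ be a function such that $q/\bar s$ is monotone on $J$. Suppose that $g\le q\le\bar s$ throughout $J$, or that $\bar s\le q\le g/\gamma$ throughout $J$. We claim that
\begin{equation}\label{eq:mono}
\int_J(\sqrt q-\sqrt{\bar s})^2\le C\{\epsilon^2+\eta(J)^2\}.
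\end{equation}
The left side is $\int_J\psi^2\,d\bar S$ for the monotone function $\psi=|1-\sqrt{q/\bar s}|$. The set $J'=\{\psi>1\}$ is an interval, empty in the first case, with $G(J')/\gamma\ge4\bar S(J')$. It contributes at most $G(J')/\gamma\le4d(\bar S(J'),G(J'))^2$, which \eqref{eq:int} controls. So assume that $\psi\le1$ and, by symmetry, that $\psi$ is nonincreasing.

Let $a$ be the left endpoint of $J$. At each level below $D$, split the block containing $a$ and its two neighbors. This gives a tree partition with at most $3D+1$ cells. Let $B_0\ni a$, and let $B_1,B_2,\dots$ be the following cells that meet $J$. The cells $B_0$ and $B_1$ have level $D$.

If $B_i$ has level $j<D$, then the level-$j$ block immediately to its left does not contain $a$, so the right child of that block is not split. Hence $B_{i-1}$ has level at most $j+1$. In all cases $p(B_i)\le8p(B_{i-1})$.

Put $\Delta_i=\Delta(B_i)+\eta(B_i\cap J)$ and $\psi_i=\sup_{B_i\cap J}\psi$. Then
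\[
\sum_i\Delta_i^2\le C\{\epsilon^2+\eta(J)^2\},\qquad \sqrt{\bar S(B_i\cap J)}\le\sqrt{p(B_i)}+\Delta_i .
\]
This bounds the contributions of $B_0$ and $B_1$. For $i\ge2$, the cell $B_{i-1}$ lies in $J$ and $\psi\ge\psi_i$ on it. So $G(B_{i-1})\le(1-\psi_i)^2\bar S(B_{i-1})$ in the first case, and $G(B_{i-1})/\gamma\ge(1+\psi_i)^2\bar S(B_{i-1})$ in the second. Either way,
\[
\psi_i\sqrt{\bar S(B_{i-1})}\le d(\bar S(B_{i-1}),G(B_{i-1}))\le\Delta_{i-1}.
\]
As $\psi_i\le1$, we get $\psi_i\sqrt{p(B_{i-1})}\le2\Delta_{i-1}$, and then
\[
\psi_i\sqrt{\bar S(B_i\cap J)}\le2\sqrt8\,\Delta_{i-1}+\Delta_i .
\]
Squaring and summing proves \eqref{eq:mono}.

\emph{Step 3: modifying $g$.} Take a compact interval in the interior of the support of $G$ that carries all but $\epsilon^2$ of its mass, and let $K$ be its intersection with the support of $\bar s$. The complement $K^c$ is covered by four half-lines, each with $\bar S$-mass zero or $G$-mass at most $\epsilon^2$. By \eqref{eq:int},
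\begin{equation}\label{eq:out}
\bar S(K^c)+G(K^c)\le C\rho^2 .
\end{equation}
Write $\phi=\log g$ and $\ell=\log\bar s$. Cut $K$ at $m$ and at the breakpoints of $\bar s$ into at most $k+1$ pieces, and extend $\ell$ continuously to the ends of each. On pieces where $\ell$ is convex, set $\tilde\phi=\phi$.

On any other piece $P=[x_1,x_2]$, the function $\ell$ is concave. Put
\[
v=\begin{cases}\ell&\text{if $P$ is to the left of $m$,}\\ \ell+\log\gamma&\text{if $P$ is to the right of $m$,}\end{cases}
\qquad w=\min(\phi,v).
\]
We define a function $M$ on $P$ and an interval $P_0\subseteq P$. If $w$ lies below the chord of $\phi$ over $P$, let $M$ be that chord and let $P_0$ be empty.

Otherwise, for $i=1,2$, let $L_i$ be the line through $(x_i,\phi(x_i))$ that is lowest on $P$ among those majorizing $w$ there. It lies above the chord and below the one-sided tangent to $\phi$ at $x_i$. It meets $w$ at some $t_i\in P$: take $t_i=x_i$ if $w(x_i)=\phi(x_i)$, and use compactness otherwise. The function $L_1-L_2$ is strictly increasing, nonpositive at $t_1$ and nonnegative at $t_2$, so $t_1\le t_2$. Let $M=\min(L_1,L_2)$ and $P_0=[t_1,t_2]$.

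In both cases $M$ agrees with $\phi$ at the ends of $P$, and
\begin{equation}\label{eq:M}
M\le\phi\ \text{ on }P\setminus P_0,\qquad M\ge\phi\ \text{ wherever }M<v.
\end{equation}
The first inequality holds by concavity of $\phi$, since $M$ is affine between $x_i$ and $t_i$ and $M(t_i)=w(t_i)\le\phi(t_i)$. The second holds because $M\ge w$.

Set $\tilde\phi=\min(M,v)$ on $P_0$ and $\tilde\phi=M$ on $P\setminus P_0$. Since $M(t_i)\le v(t_i)$, the function $\tilde\phi$ is continuous and touches its concave majorant $M$ at $t_1$ and $t_2$. It is therefore concave on $P$. It agrees with $\phi$ at the ends of $P$, and its slopes lie between $\phi'(x_2-)$ and $\phi'(x_1+)$. So the pieces join to a concave function on $K$, and $\tilde g=e^{\tilde\phi}1_K$ is log-concave.

\emph{Step 4: $\tilde g$ is nearly compatible with $s$.} Consider a modified piece. Where $\tilde g<\bar s$, we have $\tilde\phi=M<v$, so $g\le\tilde g$ by \eqref{eq:M}. Where $\tilde g>\gamma\bar s$, we are outside $P_0$, so $\tilde\phi=M$ and $\tilde g\le g$. Also $\ell-M$ is concave on each of the at most two affine parts of $M$. On an unmodified piece, $\tilde g=g$ and $\ell-\phi$ is convex.

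It follows that $\{\tilde g<\bar s\}\cap K$ and $\{\tilde g>\gamma\bar s\}$ are unions of $O(k)$ disjoint intervals to which Step 2 applies, with $q=\tilde g$ and $q=\tilde g/\gamma$ respectively. Define $\tilde s=\min\{\tilde g,\max(\bar s,\tilde g/\gamma)\}$. Summing \eqref{eq:mono} and using \eqref{eq:out} gives $H(\tilde s,\bar s)\le C\rho$. Thus
\[
\tilde s\le\tilde g\le\gamma\tilde s,\qquad H(\tilde s,s)\le C\rho ,
\]
and Lemma~\ref{lem:scale} applies to $\tilde G$.

\emph{Step 5: the mean barely decreases.} On a modified piece to the left of $m$, we have $\tilde g\le g$ outside $P_0$ and $\tilde g\le\bar s$ on $P_0$. On one to the right of $m$, we have $\tilde g\ge g$ where $M<v$, and $\tilde g\ge\gamma\bar s$ on $\{M\ge v\}$, which is a union of at most four intervals.

So $(y-m)(g-\tilde g)\le0$ on $K$, except on $O(k)$ disjoint intervals $J$, each on one side of $m$. By \eqref{eq:int}, every subinterval $J'$ of such a $J$ satisfies
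\[
\pm\Big\{\sqrt{G(J')}-\sqrt{\tilde G(J')}\Big\}\le C\{\epsilon+\eta(J)\},
\]
where the sign is that of $y-m$ on $J$. Apply this to $J_t=J\cap\{|y-m|>t\}$ and integrate over $t$ to get
\[
\int_J(y-m)(g-\tilde g)\le C\{\epsilon+\eta(J)\}\int_0^\infty\sqrt{(G+\tilde G)(J_t)}\,dt .
\]
By the Cauchy--Schwarz inequality, the sum over $J$ is at most
\[
C\rho\int_0^\infty\sqrt{(G+\tilde G)(|y-m|>t)}\,dt\le C\rho ,
\]
using the tail bounds of Lemma~\ref{lem:scale}. Likewise $\int_{K^c}|y-m|g\le C\rho$ by \eqref{eq:out}. Since $\int(y-m)g=0$, we conclude that $\mu(\tilde G)\ge m-C\rho$.

\emph{Step 6: tilting.} Multiply both $\tilde g$ and $\tilde s$ by $e^{\theta y}$. This preserves log-concavity and the inequalities $\tilde s\le\tilde g\le\gamma\tilde s$. For $0\le\theta\le c$, Lemma~\ref{lem:scale} gives
\[
\mu(e^{\theta y}\tilde g)=\mu(\tilde g)+\theta\tilde\sigma^2+O(\theta^2),\qquad
H(e^{\theta y}\tilde s,\tilde s)^2\le\int(e^{\theta y/2}-1)^2\tilde g\le C\theta^2,
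\]
where $\tilde\sigma^2\ge c$ is the variance of the normalized $\tilde G$. Taking $\theta$ to be a large constant multiple of $\rho$ raises the mean above $m+\rho$. By \eqref{eq:norm}, the normalized version of $e^{\theta y}\tilde s$ is within $C\rho$ of $s$. This proves \eqref{eq:goal}.

\textbf{Part (c).} Step functions that are positive on a compact interval and zero elsewhere approximate $\sqrt s$ in $L^2$, so $r_n(S)\to0$. Next let $G_j\in\cL$ satisfy $S_j\le G_j\le\gamma S_j$ with $H(s_j,s)\to0$. By Lemma~\ref{lem:scale}, a subsequence converges weakly, together with its means, to a measure $G$. Then $S\le G\le\gamma S$, so $G$ is not a point mass and belongs to $\cL$. Hence every limit point of $\mu(G_j)$ lies in $\ii(S)$, which gives $\mu^\pm(S,\delta)\to\mu^\pm(S)$. The last claim follows from (a), (b) and the Borel--Cantelli lemma. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}

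(a) If $H(s,s')\le\delta$, the laws of the two samples are within $\sqrt n\,\delta$ in total variation. So $\PP_S\{U_n\ge\mu(F')\}\ge1-\alpha-\sqrt n\,\delta$ for every log-concave $F'$ compatible with $S'$. Let $\mu(F')$ increase to $\mu^+(S,\delta)$.

(b) Write the mean of the density proportional to $\gamma^y$ on $[0,1]$ as $1/2+3b$, where $b>0$. Fix $a\in(0,1/4)$ so small that the density proportional to $e^{ay}$ on $[3a,1]$ has mean at most $1/2+b$. Put
\[
\beta=\gamma-1,\qquad \kappa=\lfloor(k_n-1)/2\rfloor\ge k_n/4,\qquad h=\frac{\nu\log n}{\beta^2n},\qquad N=\Big\lfloor\frac{a}{\kappa h}\Big\rfloor .
\]
Place $\kappa$ groups of $N$ disjoint cells of width $h$ in $[0,a]$. Choose one cell uniformly and independently from each group, and let $E$ be their union. The density
\[
s_E=(1_{[0,1]}+\beta1_E)/(1+\beta\kappa h)
\]
belongs to $\cD_{k_n}$ and is compatible with the uniform distribution.

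If $E'$ is an independent copy sharing $X$ cells with $E$, then $\int s_Es_{E'}\le1+\beta^2hX$, and $X$ is binomial with parameters $\kappa$ and $1/N$. The chi-squared divergence of the mixture of the $S_E^n$ from the uniform distribution on $[0,1]^n$ therefore satisfies
\[
1+\chi^2\le\mathbb E\,e^{n\beta^2hX}\le\exp(\kappa n^\nu/N)\to1,
\]
because $\kappa n^\nu/N=O(n^{-\nu}\log n)$. Uniform data are compatible with the density proportional to $\gamma^y$. By honesty, some $E$ thus has
\[
\PP_{S_E}(U_n\ge1/2+3b)\ge1-\alpha-o(1).
\]

Put $\tau=a^2/4$. It remains to show that $\mu^+(S_E,\tau\sqrt{\kappa h})\le1/2+2b$ for large $n$. Let $g$ be log-concave with $s'\le g\le\gamma s'$ and $H(s',s_E)\le\tau\sqrt{\kappa h}$; note that $\kappa h\to0$.

Since $E$ has length $\kappa h$, some $x\in E$ has $\sqrt{g(x)}\ge\sqrt\gamma-\tau-o(1)$, and so $\log g(x)\ge\log\gamma-3\tau$. Some $x'\in[2a,3a]$ has $g(x')\le\gamma+o(1)$. By concavity, the slope of $\log g$ beyond $3a$ is at most $4\tau/a=a$. The mean of $G$ restricted to $[3a,1]$ is therefore at most $1/2+b$. Mass to the left of $3a$ only lowers the mean. The mass to the right of 1 is $o(1)$, and by Lemma~\ref{lem:scale} it changes the mean by $o(1)$. \qed

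\subsection*{Proof of Proposition \ref{prop:alg}}

Rescale the data so that the first and third cut points of level 2 are 0 and 1. For large $n$, any $G\in\cL$ with $T(G)\le24\log n$ gives mass between $1/5$ and $\gamma/2$ to each block of level 2. By \eqref{eq:LV}, its mean is bounded and its variance lies in $[c,C]$. Hence $g\le C$ and $G(|y|>t)\le Ce^{-ct}$.

\emph{Discretization.} Use the grid $n^{-3}\mathbb Z\cap[-n,n]$, and put $\xi=n^{-7}$. A \emph{candidate} is a log-concave function supported on an interval with grid endpoints, whose logarithm is affine between grid points and takes values in $\xi\mathbb Z\cap[-n,n]$ at the grid points of its support.

Each $g$ as above is within $Cn^{-3}$ of a candidate in $L^1$. To construct it, keep the grid points where $g\ge n^{-4}$, round the first value and all increments of $\log g$ down to multiples of $\xi$, and interpolate. Rounding preserves concavity and changes $\log g$ by at most $3n^{-3}$. Since $g$ is bounded and unimodal, truncation and interpolation cost $Cn^{-3}$.

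The grid and the data cut the line into $O(n^4)$ \emph{atoms}. For a candidate, round its mass and first moment on each atom down to multiples of $\xi$. Let $T^\circ$ and $\mu^\circ$ be the statistic and the mean computed from these values.

Since $|d(p,q)-d(p,q')|^2\le|q-q'|$, perturbing a measure of bounded mass by $Cn^{-3}$ in total changes $T$ by at most $Cn^{-1/2}$. The approximations above change the means by at most $Cn^{-2}$. So every $G\in\cL$ with $T(G)\le8\log(1/\alpha)$ yields a candidate with
\begin{equation}\label{eq:cand}
T^\circ\le8\log(1/\alpha)+1
\end{equation}
and $|\mu^\circ-\mu(G)|\le1/n$. Conversely, a candidate satisfying \eqref{eq:cand} has $T\le8\log(2/\alpha)$, and its mean is within $1/n$ of $\mu^\circ$. Let $\tilde\ii_\alpha$ be the range of $\mu^\circ$ under \eqref{eq:cand}, extended by $1/n$ at each end. The stated inclusions follow.

\emph{Dynamic programming.} Enumerate the $O(n^8)$ possible supports. Extend the tree below level $D$ by repeatedly halving the set of atoms in each block. The \emph{state} of a node records its rounded mass, its rounded first moment, and the values of the candidate at the ends of the first and last grid cells that it meets. States of mass above $2\gamma$ cannot satisfy \eqref{eq:cand} and are discarded, which leaves polynomially many.

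States of two siblings can be joined exactly when they agree at shared grid points and the slope does not increase across the junction; masses and moments then add. The statistic obeys the recursion
\[
T_B=\max\big\{(n+1)\,d(p(B),G(B))^2-26,\ T_{B'}+T_{B''}\big\}
\]
for a block with children $B'$ and $B''$, with only the first term at level $D$. The right side is nondecreasing in $T_{B'}$ and $T_{B''}$. It therefore suffices to store the least attainable $T_B$ for each state. The table at the root lists all values of $\mu^\circ$ allowed by \eqref{eq:cand}.

Finally, in the units of the proof of Theorem~\ref{thm:main}, we have $Q\le C$ on $\cE_{n^{-3}}$, because both outer blocks of level 2 have $S$-mass at least $1/5$. So $2Q/n\le\rho$ for large $n$, and \eqref{eq:goal} absorbs the extension. \qed

\subsection*{Proof of Proposition \ref{prop:ex}}

\textbf{Part (a), upper bound.} Let $\ell=\log s$. Let $g=e^\phi$ be log-concave with mean $m$, where $s'\le g\le\gamma s'$ and $H(s,s')\le\delta$. By Lemma~\ref{lem:scale}, $|m|$ and $g$ are bounded.

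Fix $R$. We claim that $\phi>\ell-u$ on $[-R,R]$ for small $\delta$, where $u=C_R\delta^{4/5}$. If this fails at $x$, some affine $A\ge\phi$ has $A(x)\le\ell(x)-3u/4$. Since $\ell''=-1$, we have $\ell-A\ge u/4$ on an interval of length $\sqrt u$ adjacent to $x$. There $s'\le e^{-u/4}s$, so $\delta^2\ge c_Ru^{5/2}$. This is false when $C_R$ is large.

Let $L$ be the line through $(m,\phi(m)+u)$ that is tangent to $\ell$ at a point $t<m$. Both $t$ and $m$ are bounded independently of $R$, so we may take $R$ to exceed $|t|$ and $|m|$. By concavity, $\phi+u\ge L$ on $[t,m]$ and $\phi+u\le L$ beyond $m$. Therefore
\[
\int(y-m)(e^ug-g_L)\le\int_{y<t}(m-y)(s-s')_++\gamma\int_{y>m}(y-m)(e^us'-s)_+\le C(u+\delta),
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{lem:scale}. Hence $m\le\mu(g_L)+C\delta^{4/5}\le\mu^+(S)+C\delta^{4/5}$.

\textbf{Part (a), lower bound.} The ratio in \eqref{eq:gauss} is positive and continuous, and tends to zero as $|t|\to\infty$, so its maximum $m=\mu^+(S)$ is attained. Applying the proof of Proposition~\ref{prop:explicit} to a maximizer, we may take its tangent $L$ to touch at $t\le m$.

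For small $u>0$, let $L_u(y)=L(y)+u(y-m)$. The function $\ell-L_u=u(m-y)-(y-t)^2/2$ is positive on an interval of length $O(\sqrt u)$ with left endpoint $t'<t$, and is $O(u)$ there. Let $g=s$ up to $t'$ and $g=\min(e^{L_u},\gamma s)$ afterwards, and let $s'=\min(s,g)$. Then $g$ is log-concave, $s'\le g\le\gamma s'$, and $H(s,s')\le Cu^{5/4}$.

Moreover, $(y-m)(g-g_L)$ is nonnegative everywhere. It is at least $cu$ on a fixed closed subinterval of $(t,t+z)$ that avoids $m$. So $\mu(g)\ge m+cu$. Normalizing $s'$ and using \eqref{eq:norm} gives $\mu^+(S,Cu^{5/4})\ge m+cu$.

\textbf{Part (b).} Let $R=2\log(2/\delta)$ and $\theta=\log\gamma/R$. Take $g(y)=\gamma e^{-(1+\theta)y}$ for $y\ge0$, and $s'=\min(s,g)$. Then $s'\le g\le\gamma s'$ and $s'=s$ on $[0,R]$, so the normalized $s'$ is within $2e^{-R/2}=\delta$ of $s$. Thus $\mu^-(S,\delta)\le1/(1+\theta)$.

For the converse, fix $\tau\in(0,1/2)$ and let $R=2(1-\tau)\log(1/\delta)$. Let $g$ be log-concave with $s'\le g\le\gamma s'$ and $H(s,s')\le\delta$. Since $\delta^2e^R\to0$, each of $[\tau R,\tau R+1]$ and $[R,R+1]$ contains a point at which $s'/s=1+o(1)$. The concave function $\log(g/s)$ is at most $\log\gamma+o(1)$ at the first point and at least $-o(1)$ at the second. Hence $g(y)e^{(1+\theta)y}$ is nondecreasing on $(0,\tau R)$, where now
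\[
\theta=\frac{\log\gamma+o(1)}{(1-\tau)R}.
\]
So the mean of $G$ restricted to $(0,\tau R)$ is at least $1/(1+\theta)-o(1/R)$. Mass beyond $\tau R$ only raises the mean. The mass to the left of 0 is at most $\gamma\delta^2$, and by Lemma~\ref{lem:scale} it changes the mean by $O(\delta)$. Therefore $1-\mu(G)\le\{1+o(1)\}\theta$. Letting $\tau\to0$ gives the asymptotic formula, and Theorem~\ref{thm:main}(c) then gives $\mu^-(S)=1$. \qed

\end{document}
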